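# Exact Cavity Theory of Spectral Large Deviations in Sparse Random Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

Large deviations of eigenvalue counts in diluted random matrices have so far been computed with replicas, under a replica-symmetric assumption. We prove that the resulting tilted cavity equations are exact, and we determine which solution must be used. The cumulant-generating function is the largest Bethe free energy among the solutions. The rate function is the lower envelope of all solution branches, including where it is not convex. The same equations give the conditioned spectrum and a large-deviation principle for the whole spectral distribution function in the uniform norm. The results cover Erdős–Rényi, block and diluted Wishart ensembles with arbitrary weight distributions. They hold for every counting field and at every threshold, spectral atoms included. For zero modes of Erdős–Rényi matrices with mean degree at least 14, we show that the usual Legendre transform gives the wrong rate function.

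## 1 Introduction: rare spectra as an exact cavity problem

The statistical mechanics of sparse spectra goes back to the Gaussian representation of Edwards and Jones [1] and its application to diluted matrices by Rodgers and Bray [2]. The typical spectral density is now well understood. It follows from a distributional equation for cavity Green functions [3,4], and that equation has been proved by local weak convergence [5].

Atypical spectra are less well understood. Metz and Pérez Castillo derived a tilted cavity equation for the number of eigenvalues in an interval [6]. They extended it to diluted Wishart matrices [7] and to conditioned densities [8], and the lecture notes [9] give a unified account. Guzmán-González and Pérez Castillo have since proposed a rate functional for the entire spectral distribution function [10]. These calculations assume replica symmetry and exchange several limits. They obtain rate functions by a Legendre transform, which presupposes convexity.

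The rigorous literature gives information of a different kind. Bordenave and Caputo proved a large-deviation principle for the local structure of sparse graphs [11]. Bordenave, Guionnet and Male proved one for the spectral measure of weighted sparse matrices [12]. It holds in the weak topology, in which eigenvalue counts are discontinuous, and its rate function is an infimum of an entropy over laws of infinite weighted trees. For a conditioning problem involving vertex marks on regular graphs, the optimal trees have been identified with Gibbs measures [13]. To our knowledge, the spectral formulas of [6–10] have not been proved.

Our first objective is to prove them, together with a rule for selecting among their solutions. A second is to remove the regulator at every threshold. For unweighted graphs, the existence of a rate function for counts can be extracted from [11] and Lück's integrality argument [14], but that argument does not apply to general real weights. A third objective is to describe the non-convex regime, which no Legendre transform can reach.

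Three earlier ideas enter the proofs. The upper bound follows the vertex-addition scheme of Aizenman, Sims and Starr [15]. The lower bound adapts the coloured configuration model of [11]. The treatment of atoms uses a weighted version of a theorem of Salez [16].

Sections 2 and 3 introduce the equations and state the results. Sections 4–7 prove the general theorems, and Section 8 treats zero modes. The appendix contains the lemma on atoms. We do not treat regular graphs or non-Hermitian matrices, and we make no claim about the convergence of population dynamics as an algorithm.

## 2 Diluted ensembles, spectral counts and determinant phases

We consider real symmetric $N\times N$ matrices

$$A_{ij}=D_i\delta_{ij}+C_{ij}J_{ij}.\tag{1}$$

The vertices are divided into finitely many groups $t$ of sizes $p_tN$, with $p_t>0$ rational. The size $N$ runs through multiples of an integer $L$ for which every $Lp_t$ is an integer. Distinct vertices in groups $t,t'$ are joined independently with probability $c_{tt'}/N$, where $c_{tt'}=c_{t't}\ge0$. The mean degree is $\bar c=\sum p_tp_{t'}c_{tt'}$. A single group gives the Erdős–Rényi ensemble.

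The $J_{ij}$ and $D_i$ are independent, with arbitrary laws $p_J$ and $p_D$. An edge of weight zero is an absent edge, so we may assume $p_J(\{0\})=0$.

Let $\mu_A$ be the empirical spectral measure and $\mathcal N_A(I)=N\mu_A(I)$ the count in an interval $I$. The Kolmogorov distance is

$$d_K(\mu,\nu)=\sup_x|\mu((-\infty,x])-\nu((-\infty,x])|.$$

A *message* is the Stieltjes transform $G(z)=\int m(dx)/(z-x)$, on $\operatorname{Im}z<0$, of a probability measure $m$. Messages carry the weak topology of their measures. For $z=\lambda-i\epsilon$, both $z-x$ and $1/G(z)$ have imaginary part at most $-\epsilon$. With the principal logarithm, define

$$\theta_z(x)=1+\frac1\pi\operatorname{Im}\log(z-x),\qquad \theta_z[G]=1+\frac1\pi\operatorname{Im}\log\frac1{G(z)}.\tag{2}$$

Thus $\theta_z$ is a smoothed indicator of $x<\lambda$. A *tilt* is a finite real combination

$$f=s_0+\sum_js_j\theta_{z_j},\qquad f[G]=s_0+\sum_js_j\theta_{z_j}[G].\tag{3}$$

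Both expressions are bounded and continuous. The maps $\mu\mapsto\int\theta_z\,d\mu$ generate the weak topology.

If $A^{(v)}$ denotes $A$ with vertex $v$ deleted and $G_{vv}=(z-A)^{-1}_{vv}$, then

$$\operatorname{Tr}f(A)-\operatorname{Tr}f(A^{(v)})=f[G_{vv}].\tag{4}$$

Indeed, for $f=\theta_z$, Cramer's rule shows that the two sides differ by an even integer. This difference is continuous in $z$ and vanishes as $z\to-i\infty$.

Attaching a branch with message $G'$ through a weight $J$ replaces $G$ by $G\oplus G'=G/(1-J^2GG')$. The change of phase is

$$\kappa(G,G',J)=f[G\oplus G']-f[G]=\frac1\pi\sum_js_j\operatorname{Im}\log\big[1-J^2G(z_j)G'(z_j)\big].\tag{5}$$

It is bounded and symmetric in $G$ and $G'$.

## 3 Tilted cavity equations and exact rate functions

Let $\mathcal P=(\mathcal P_t)$ be a family of laws of messages. A cavity update for group $t$ draws, for each $t'$, a Poisson$(p_{t'}c_{tt'})$ number of messages $G_r$ from $\mathcal P_{t'}$. It also draws independent weights $J_r$ and a diagonal term $D$, and returns

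$$G(z)=\frac1{z-D-\sum_rJ_r^2G_r(z)}.\tag{6}$$

We write $\langle\cdot\rangle_t$ for the average over this update. We call $\mathcal P$ a *solution for $f$* if, for all $t$ and all bounded measurable $\varphi$,

$$\int\varphi\,d\mathcal P_t=\frac{\langle\varphi(G)e^{f[G]}\rangle_t}{Z_t},\qquad Z_t=\langle e^{f[G]}\rangle_t.\tag{7}$$

For one group, this is the replica-symmetric equation of [6,10].

The spectral measure $\mu_{\mathcal P}$ of a solution is defined by its Stieltjes transform $\sum_tp_t\int G\,d\mathcal P_t$. Its mean degree, Bethe free energy and cost are

$$\begin{gathered}\tilde c=\sum_{t,t'}p_tp_{t'}c_{tt'}\int e^{\kappa}\,d\mathcal P_t\,d\mathcal P_{t'}\,dp_J,\qquad
\mathcal B(f,\mathcal P)=\sum_tp_t\log Z_t-\frac{\tilde c-\bar c}2,\\
S(f,\mathcal P)=\int f\,d\mu_{\mathcal P}-\mathcal B(f,\mathcal P).\end{gathered}\tag{8}$$

In every maximum or infimum below, $\mathcal P$ ranges over the solutions for the tilt that accompanies it.

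**Theorem 1 (the whole spectrum).**

*(a) Every tilt $f$ has a solution, and*

$$\lim_{N\to\infty}\frac1N\log\mathbb E\,e^{\operatorname{Tr}f(A)}=\max_{\mathcal P}\mathcal B(f,\mathcal P).\tag{9}$$

*(b) The measures $\mu_A$ satisfy a large-deviation principle at speed $N$ in the distance $d_K$, with rate function*

$$\Phi(\mu)=\lim_{\delta\downarrow0}\ \inf\{S(f,\mathcal P):\ f\text{ a tilt},\ d_K(\mu_{\mathcal P},\mu)<\delta\}.\tag{10}$$

*The level sets of $\Phi$ are $d_K$-compact.*

In (b), the bounds apply to all weakly Borel sets, with interior and closure taken in $d_K$.

For sharp counts, approximate the indicator of $(-\infty,\lambda]$ by $\theta_{\lambda+\sqrt\epsilon-i\epsilon}$, and that of $(-\infty,\lambda)$ by $\theta_{\lambda-\sqrt\epsilon-i\epsilon}$. Differences and complements give a tilt $f_\epsilon$ for every interval $I$, including a single point. The shift by $\sqrt\epsilon$ implements the endpoint convention.

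**Theorem 2 (counts and conditioned spectra).** *Let $I$ be any interval.*

*(a) For every real $s$,*

$$\psi_I(s):=\lim_{N\to\infty}\frac1N\log\mathbb E\,e^{s\mathcal N_A(I)}=\lim_{\epsilon\downarrow0}\max_{\mathcal P}\mathcal B(sf_\epsilon,\mathcal P).\tag{11}$$

*(b) The fraction $\mathcal N_A(I)/N$ satisfies a large-deviation principle with rate function $\Phi_I(k)=\inf\{\Phi(\mu):\mu(I)=k\}$, and*

$$\Phi_I(k)=\lim_{\delta\downarrow0}\liminf_{\epsilon\downarrow0}\ \inf\Big\{S(sf_\epsilon,\mathcal P):\ s\in\mathbb R,\ \Big|\int f_\epsilon\,d\mu_{\mathcal P}-k\Big|<\delta\Big\}.\tag{12}$$

*(c) Suppose $\Phi_I(k)<\infty$, and let $\mathfrak M_k$ be the set of minimizers of $\Phi$ subject to $\mu(I)=k$. Conditionally on $|\mathcal N_A(I)/N-k|\le\delta$, the distance $d_K(\mu_A,\mathfrak M_k)$ tends to zero in probability as $N\to\infty$ and then $\delta\downarrow0$. Moreover, $d_K(\mu_{\mathcal P},\mathfrak M_k)\to0$ along every sequence of solutions in (12) with $\epsilon\to0$, $\int f_\epsilon\,d\mu_{\mathcal P}\to k$ and $S\to\Phi_I(k)$.*

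When the minimizer is unique, part (c) says that the cavity density converges to the conditioned spectrum, uniformly at the level of distribution functions.

Equation (11) uses only the dominant solution, whereas (12) uses all of them. The next result shows that the distinction matters.

**Theorem 3 (zero modes).** *Take one group with mean degree $c$, and $D=0$. Put $\omega(k)=\min\{k-k^2/2,\ (1+k)^2/8\}$. For $0<k\le1$,*

$$c\,\omega(k)-\log3\ \le\ \inf_{k'\ge k}\Phi_{\{0\}}(k')\ \le\ c\,\omega(k).\tag{13}$$

*If $c\ge14$, then $\Phi_{\{0\}}$ is not convex and $\psi_{\{0\}}$ is not everywhere differentiable.*

> **Example 3.1: isolated vertices and isolated edges.** Take one group, $J=1$, $D=0$ and small $c$. Every solution gives mass $1-O(c)$ to $G=1/z$. For two such messages, $\kappa=f(1)+f(-1)-2f(0)$. Hence $\log Z=f(0)+c(e^\kappa-1)+O(c^2)$ and
> $$\mathcal B=f(0)+\tfrac c2(e^\kappa-1)+O(c^2).$$
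> This is the generating function of a Poisson$(cN/2)$ number of isolated edges, each of which moves two eigenvalues from $0$ to $\pm1$.

## 4 The upper bound from the addition of vertices

We first show that a reweighted ensemble produces a solution of (7). The weight is allowed to be nonlinear in $\mu_A$, which gives access to non-convex rate functions.

**Proposition 4.** *Let $f_1,\dots,f_m$ be tilts, let $u(\mu)=(\int f_j\,d\mu)_{j\le m}$, and let $g\in C^2(\mathbb R^m)$. There is a $\mathcal P$ that is a solution for $f=\sum_j\partial_jg(u(\mu_{\mathcal P}))f_j$ and satisfies*

$$\limsup_{N\to\infty}\frac1N\log\mathbb E\,e^{Ng(u(\mu_A))}\le g(u(\mu_{\mathcal P}))-S(f,\mathcal P).$$

*Proof.* Call the expectation $\mathcal Z_N$. The left side is at most $\ell=\limsup L^{-1}\log(\mathcal Z_{N+L}/\mathcal Z_N)$. We work along a subsequence attaining $\ell$.

Let $A$ have size $N+L$. Obtain $A'$ by deleting a fixed block containing $Lp_t$ vertices of each group. Put $H=(N+L)g(u(\mu_A))$ and $H'=Ng(u(\mu_{A'}))$, and let $\mathbb E^*$ refer to the law of $A$ reweighted by $e^H$.

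Let $\mathcal P'_t$ be the empirical law of the diagonal Green functions $G'_{vv}$ of $A'$ in group $t$, so that $\mu_{\mathcal P'}=\mu_{A'}$. Let $c'$ be the mean degree of $A'$, and let $f'$ be the tilt associated with $\mathcal P'$ as in the statement.

*Step 1: restoring the block.* Restore its vertices one at a time, and let $\widehat G_i$ be the Green function of $i$ when it is restored. By (4) and Taylor's formula,

$$H-H'=L\Big[g(u(\mu_{A'}))-\int f'd\mu_{A'}\Big]+\sum_if'[\widehat G_i]+O(1/N).\tag{14}$$

In particular, $H-H'$ is bounded.

Condition on $A'$ in the unweighted ensemble. With probability $1-O(1/N)$, the block has no internal edge and no shared neighbour. Its vertices choose asymptotically Poisson numbers of uniform neighbours in each group. Since $\sum_{v,w}|G'_{vw}|^2\le N/|\operatorname{Im}z|^2$, the entries between distinct chosen neighbours tend to zero in probability, uniformly in $A'$.

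By the Schur complement, both $1/\widehat G_i$ and $1/G_{ii}$ therefore equal $z-D_i-\sum_{v\sim i}J_{iv}^2G'_{vv}+o(1)$ in probability, at each fixed $z$. These are asymptotically independent cavity updates from $\mathcal P'$. The logarithms in (2) are Lipschitz on their half-planes, so (14) gives, uniformly in $A'$,

$$\mathbb E[e^{H-H'}|A']=\exp\Big\{L\Big[g(u(\mu_{A'}))-\int f'd\mu_{A'}+\sum_tp_t\log Z_t(f',\mathcal P')\Big]\Big\}+o(1).\tag{15}$$

Likewise, under $\mathbb E^*$ and given $A'$, the pair $(G_{ii},\deg i)$ is asymptotically distributed as the output and degree of an update from $\mathcal P'$, weighted by $e^{f'[G]}/Z_t$.

*Step 2: the limit is a solution.* Define $\mathcal P^A$ and $c^A$ from $A$ as $\mathcal P'$ and $c'$ were defined from $A'$. The spectral measure at a block vertex $i$ has mean $D_i$ and variance $\sum_{v\sim i}J_{iv}^2$. Since $H-H'$ is bounded, these variables are tight under $\mathbb E^*$, and $\deg i$ has bounded second moment. By exchangeability within groups, $(\mathcal P^A,c^A)$ is tight and $c^A$ is uniformly integrable. Pass to a limit in law $(\mathcal P,c^\infty)$.

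Deleting one vertex $i$ changes $G_{vv}$ by $G_{vi}^2/G_{ii}$. Since $\sum_v|G_{vi}|^2=\operatorname{Im}G_{ii}/|\operatorname{Im}z|$, we obtain $\sum_v|G_{vv}-G'_{vv}|\le L/|\operatorname{Im}z|$. Hence $(\mathcal P',c')$ converges jointly to the same limit.

For a block vertex $i$ in group $t$, exchangeability gives

$$\mathbb E^*\Big[\chi(\mathcal P^A,c^A)\int\varphi\,d\mathcal P^A_t\Big]=\mathbb E^*\big[\chi(\mathcal P^A,c^A)\,\varphi(G_{ii})\big].$$

Take $\chi$ bounded and continuous, and $\varphi$ a bounded Lipschitz function of finitely many values of $G$. On the right, replace the argument of $\chi$ by $(\mathcal P',c')$ and apply Step 1. As $\chi$ is arbitrary, $\mathcal P$ satisfies (7) almost surely.

The same argument with degrees gives $c^\infty=\sum_tp_t\langle\deg\cdot\,e^{f[G]}\rangle_t/Z_t$. We now use Mecke's formula, by which a sum over the points of a Poisson process becomes an integral over one added point. Together with (5) and (7), it gives $c^\infty=\tilde c$.

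*Step 3: the free energy.* Edges of $A'$ have probabilities $c_{tt'}/(N+L)$. The likelihood ratio that changes these to $c_{tt'}/N$ is $R_N=\exp[L(c'-\bar c)/2+o(1)]$ when $c'$ is bounded. We have

$$\frac{\mathcal Z_N}{\mathcal Z_{N+L}}=\mathbb E^*\left[\frac{R_N}{\mathbb E[e^{H-H'}|A']}\right].$$

Fatou's lemma, (15) and (8) yield

$$e^{-L\ell}\ge\mathbb E\exp\{-L[g(u(\mu_{\mathcal P}))-S(f,\mathcal P)]\}.$$

Some realization of $\mathcal P$ that solves (7) must therefore satisfy $g-S\ge\ell$. ∎

## 5 The lower bound from planted trees

We now show that every solution, dominant or not, describes matrices that occur with at least the predicted probability.

**Proposition 5.** *If $\mathcal P$ is a solution for $f$ and $O$ is a weak neighbourhood of $\mu_{\mathcal P}$, then*

$$\liminf_{N\to\infty}\frac1N\log\operatorname{Prob}(\mu_A\in O)\ge-S(f,\mathcal P).$$

*In particular, $S\ge0$.*

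The proof occupies the rest of this section.

### 5.1 The tree associated with a solution

Give a root $o$ a group $t$ with probability $p_t$ and a message drawn from $\mathcal P_t$. Draw its diagonal term and children from the weighted update in (7), conditioned on producing that message. Continue in the same way at each child. Call the resulting law of trees $\tau$.

Let $\tau^0$ be the law of a tree whose root has group $t\sim p$, diagonal term $D\sim p_D$, and a Poisson family of branches $(J,T')$ with intensity $c_{tt(T')}\,p_J(dJ)\,\tau(dT')$. Equation (7) says that

$$\frac{d\tau}{d\tau^0}=w:=\frac{e^{f[G]}}{Z_t}.\tag{16}$$

This density is bounded above and away from zero.

Cutting an edge $ov$ leaves two trees, $T_{o\to v}$ and $T_{v\to o}$. Mecke's formula, (5) and (16) give

$$\mathbb E_\tau\sum_{v\sim o}\varphi(T_{o\to v},T_{v\to o},J_{ov})=\int\varphi\,dQ,\qquad dQ=c_{tt'}\,e^\kappa\,d\tau\,d\tau\,dp_J.\tag{17}$$

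The measure $Q$ has mass $\tilde c$ and is symmetric in the two trees.

**Lemma 6.** *(i) For $\tau$-almost every $T$, the root message $G$ is determined by the weighted tree. If finite rooted weighted graphs converge locally to $T$, their root Green functions converge to $G$.*

*(ii) The Bethe identity holds:*

$$\int f\,d\mu_{\mathcal P}=\mathbb E_\tau f[G]-\frac12\int\kappa\,dQ.\tag{18}$$

*Proof.* (i) By (16), the mean measure of the branches at the root is at most $C\,p_J\otimes\tau$ for some $C\ge1$. Choose $K$ with $C\,p_J(|J|>K)\le1/2$, and call an edge *light* if $|J|\le K$. Let $T_r$ consist of the vertices reached from $o$ by crossing fewer than $r$ light edges. Summing over paths shows that $T_r$ is almost surely finite, and that the number $b_r$ of edges leaving it satisfies $\mathbb E_\tau b_r\le(2C)^r$.

Let $G^{(r)}$ be the resolvent of $T_r$, and put $y=|\operatorname{Im}z|$. Cut the path from $o$ to $x$ at its light edges. The entry $G^{(r)}_{ox}$ factorizes into the light weights and one subtree-resolvent entry for each segment. Each such entry is at most $1/y$ in modulus.

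Consider any self-adjoint operator that agrees with $T$ on $T_r$ and on the edges leaving it. The resolvent identity shows that its root Green function $\widetilde G$ satisfies

$$|\widetilde G(z)-G^{(r)}_{oo}(z)|\le y^{-1}(K/y)^r\,b_r.\tag{19}$$

For $y\ge4CK$ the right side tends to zero almost surely.

The message $G$ is of the form $\widetilde G$: at the far end of each leaving edge, attach the multiplication operator for the measure of the message found there. Thus $G=\lim G^{(r)}_{oo}$ for large $y$, and hence everywhere by Vitali's theorem. Applying (19) to the copy of $T_r$ inside the converging graphs proves the second assertion.

(ii) We differentiate in $z$, as is done for periodic trees in [17]. It suffices to show, with $\tau$ and $Q$ held fixed, that for every $z$

$$\operatorname{Im}\int\log(z-x)\,d\mu_{\mathcal P}=\mathbb E_\tau\operatorname{Im}\log\frac1G-\frac12\int\operatorname{Im}\log(1-J^2GG')\,dQ,$$

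where on the left the imaginary part is taken inside the integral. By (6),

$$\partial_z\log(1/G)=G-G\sum_vJ_{ov}^2\,\partial_zG_{v\to o}.$$

By the symmetry of $Q$, the derivative of the edge term is

$$\int J^2(G\oplus G')\,\partial_zG'\,dQ=\mathbb E_\tau\,G\sum_vJ_{ov}^2\,\partial_zG_{v\to o}.$$

The two derivatives add up to $\mathbb E_\tau G$, the Stieltjes transform of $\mu_{\mathcal P}$. Exchanging derivative and expectation is justified by

$$|G|\sum_vJ_{ov}^2|\partial_zG_{v\to o}|\le\frac{|G|}y\sum_vJ_{ov}^2\operatorname{Im}G_{v\to o}\le\frac1y.$$

Both sides of the identity tend to $-\pi/2$ as $z\to-i\infty$, so they are equal. ∎

> **Remark: populations of complex numbers.** Equation (7) closes on the finitely many values $G(z_j)$, which are what population dynamics stores. Every solution of this reduced equation, with values in the upper half-plane, extends to a solution of (7). To see this, build its tree as above. Each stored value has the form $1/(z_j-a)$ with $\operatorname{Im}a\ge0$, so it is the transform at $z_j$ of a Cauchy law or a point mass. Attach these laws outside $T_r$. Then (19) and Vitali's theorem show that $G^{(r)}_{oo}$ converges to a message taking the stored values.

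### 5.2 Finite labels

Fix $n$. Divide $[-n,n)$ into dyadic cells of length $2^{-n}$, and let the two remaining half-lines be cells as well.

Let $q_0(T)$ record the group of the root and the cell of its diagonal term. Let $q_{k+1}(T)$ record $q_k(T)$ and the number of branches $(J,T')$ with each value of $(\text{cell of }J,\ q_k(T'))$, capped at $n$. The *label* $q=q_n$ takes finitely many values.

The *star* $\sigma$ of $T$ consists of $q_0(T)$ and the uncapped multiset of pairs $(\text{cell of }J,\ q(T'))$. The label is a function $F(\sigma)$ of the star.

A branch of a star has *class* $h=(j,a,b)$. Here $j$ is its weight cell, $a$ is its incoming label, and $b$ is $F$ applied to the star without that branch. The reverse class is $\bar h=(j,b,a)$.

Write $\tau_a=\tau(q=a)$ and $\rho_j=p_J(j)$. Let $c_h$ be the coefficient $c_{tt'}$ for the groups recorded in $a$ and $b$. By (17), the mean number of branches of class $h$ is

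$$Q_h=c_h\rho_j\tau_a\tau_b\,e_h=Q_{\bar h},$$

where $e_h$ is the average of $e^\kappa$ over the class under $\tau\otimes\tau\otimes p_J$. Similarly, let $w_\sigma$ be the $\tau^0$-average of $w$ given the star.

As $n$ increases, labels and stars become finer, and together they determine the weighted tree. By Lemma 6(i) they determine its message. Bounded martingale convergence gives $e_h\to e^\kappa$ and $w_\sigma\to w$. Using (18), we obtain

$$\Gamma_n:=\frac{\bar c-\tilde c}2+\frac12\sum_hQ_h\log e_h-\mathbb E_\tau\log w_\sigma\ \longrightarrow\ -S(f,\mathcal P).\tag{20}$$

It remains to prove the lower bound with $\Gamma_n$ in place of $-S$, for each sufficiently large fixed $n$.

### 5.3 Counting graphs with prescribed stars

Join each pair of vertices by a Poisson number of edges with mean $\gamma_{tt'}=-\log(1-c_{tt'}/N)$. Add Poisson$(\gamma_{tt}/2)$ loops at each vertex, and give all edges independent weights. Deleting loops and keeping one randomly chosen edge from each parallel family produces exactly the ensemble (1).

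The directed edges of any multigraph have exactly one labelling consistent with the recursion $F$, because the components $q_k$ are determined successively. It consists of the labels of the trees of non-backtracking walks. Each vertex thus has a well-defined star.

Consider a sequence of stars $(\sigma_v)$ respecting the groups. Let $n_{vh}$ count the half-edges of class $h$ at $v$, and put $N_h=\sum_vn_{vh}$. Call the sequence *balanced* if $N_h=N_{\bar h}$ for all $h$, with $N_h$ even when $h=\bar h$.

The multigraphs with these stars arise by pairing half-edges of class $h$ with those of class $\bar h$. The symmetry factors for loops and parallel edges are the same in the Poisson probability of a multigraph and in the number of pairings that produce it. Hence the conditional law given the stars is that of a uniform pairing, and

$$\operatorname{Prob}((\sigma_v))=e^{-N\bar c/2+O(1)}\,\frac{\#\{\text{pairings}\}}{\prod_{v,h}n_{vh}!}\prod_h(\gamma_h\rho_j)^{N_h/2}\prod_vp_D(\text{cell at }v).\tag{21}$$

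By (16), the probability of one star in the tree is

$$\tau(\sigma_v|t)=w_{\sigma_v}\,p_D(\text{cell at }v)\,e^{-\sum_{t'}p_{t'}c_{tt'}}\prod_h\frac{(c_h\rho_j\tau_a)^{n_{vh}}}{n_{vh}!}.$$

When all $N_h=O(N)$, Stirling's formula gives $\log\#\{\text{pairings}\}=\frac12\sum_hN_h(\log N_h-1)+O(\log N)$. Dividing the two expressions and using balance, we find

$$\frac1N\log\frac{\operatorname{Prob}((\sigma_v))}{\prod_v\tau(\sigma_v|t_v)}=\frac{\bar c}2+\frac12\sum_h\frac{N_h}N\Big[\log\frac{N_h/N}{c_h\rho_j\tau_a\tau_b}-1\Big]-\frac1N\sum_v\log w_{\sigma_v}+o(1).\tag{22}$$

Now draw the stars independently from $\tau(\cdot|t_v)$. Call the sequence *typical* if:

- all degrees are at most $\log^2N$;
- the ratios $N_h/N$, the average of $\log w_{\sigma_v}$, and the frequencies of the labels $F(\sigma_v)$ are within $\eta$ of their means.

Degrees have exponential tails, so typicality fails with superpolynomially small probability.

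Balance has at least polynomially small probability. Give each half-edge with $h=\bar h$ an independent random sign. It suffices that the sum of signs vanish in each such class and that all differences $N_h-N_{\bar h}$ vanish. Summed over blocks of $L$ vertices, these quantities form a lattice random walk. Its steps have finite variance, have mean zero because $Q_h=Q_{\bar h}$, and equal zero with positive probability. The local central limit theorem [18], on the lattice generated by the steps, gives a return probability of at least $N^{-C'}$.

Typical balanced sequences therefore have total weight $e^{-o(N)}$. On them, (22) equals $\Gamma_n+O(\eta)+o(1)$.

Finally, we check their spectrum. For small $\eta$, each class that occurs has order $N$ half-edges. Exploring a ball of radius $n$ reveals only a power of $\log N$ pairs. With probability tending to one, all but $o(N)$ of these balls are trees, and they are unaffected by the deletion of loops and parallel edges.

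We may assume that $O$ is defined by the values of the Stieltjes transform at finitely many points. Let $\operatorname{osc}_n(T)$ be the supremum of $|\widetilde G-G|$ over these points and over all finite rooted graphs whose ball of radius $n$ is a tree with label $q(T)$. Any sequence of such graphs converges locally to $T$ as $n\to\infty$. Lemma 6(i) and bounded convergence give $\mathbb E_\tau\operatorname{osc}_n\to0$.

A vertex with a tree ball and label $a$ satisfies

$$\big|G_{vv}-\mathbb E_\tau[G\,|\,q=a]\big|\le\mathbb E_\tau[\operatorname{osc}_n|\,q=a].$$

Average over vertices. For $n$ large and $\eta$ small, $\mu_A\in O$ with conditional probability tending to one, uniformly over typical balanced sequences. Summing (21) over these sequences and letting $\eta\downarrow0$ gives the lower bound $\Gamma_n$. With (20), this proves Proposition 5. ∎

## 6 Spectral atoms and the removal of the regulator

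A smoothed count could miss a macroscopic set of eigenvalues lying very close to a threshold. We show that this costs more than any fixed exponential in $N$. Call an event *$M$-negligible* if its probability is at most $e^{-MN}$ for all large $N$. We use two elementary estimates.

*Truncation.* Call a vertex *bad* if its degree exceeds $K$, if $|D_i|>K$, or if it meets an edge with $|J|\notin[1/K,K]$. Given $M,\zeta>0$, having more than $\zeta N$ bad vertices is $M$-negligible for large $K$. This follows from Chernoff bounds for the total number of edges and for the numbers of exceptional weights and diagonal terms. By interlacing, deleting $b$ vertices changes the count in any interval by at most $b$.

*Disjoint copies.* If a class of weighted subgraphs has expected number of copies $x$, independence bounds the probability of $m$ vertex-disjoint copies by $x^m/m!$. For cycles of bounded length, $x=O(1)$. For trees with at most $r$ vertices and an eigenvalue in $(\lambda-\eta,\lambda+\eta)\setminus\{\lambda\}$, the ratio $x/N$ tends to zero as $\eta\downarrow0$, uniformly in $N$.

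**Proposition 7.** *For all $\lambda\in\mathbb R$ and $M,\zeta>0$, there is $\delta>0$ such that the event $\mu_A(\{x:0<|x-\lambda|<\delta\})>\zeta$ is $M$-negligible.*

*Proof.* Suppose not, with $\zeta<1$. Choose $K$ so that having more than $\zeta N/8$ bad vertices is $(M+1)$-negligible. For each $r,k$, choose $\eta_{rk}>0$ so that having more than $N/k$ disjoint trees of the above kind is $(M+1)$-negligible.

For each $n$, a union bound gives a realization of size $N_n\ge n$ that lies in the event with $\delta=1/n$ and has:

- at most $\zeta N_n/8$ bad vertices;
- at most $N_n/n$ disjoint cycles of length at most $n$;
- for all $r,k\le n$, at most $N_n/k$ disjoint trees with at most $r$ vertices and an eigenvalue in $0<|x-\lambda|<\eta_{rk}$.

Delete the bad vertices, and call the result $A_n$. Along a subsequence, $A_n$ converges locally to a random weighted tree. By convergence of moments, $\mu_{A_n}$ converges weakly to its averaged spectral measure $\mu$. The punctured window retains mass at least $\zeta/2$, so

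$$\mu(\{\lambda\})\ge\limsup_n\mu_{A_n}(\{\lambda\})+\zeta/2.$$

Apply Lemma 8 of the appendix with error $\zeta/8$, and take $\eta=\eta_{rk}$. All but $N_n/k$ of the components counted there have $\lambda$ itself as an eigenvalue. Restoring the set $X_n$ lowers the multiplicity of $\lambda$ by at most $|X_n|$. Thus

$$\liminf_n\mu_{A_n}(\{\lambda\})\ge\mu(\{\lambda\})-\zeta/8-2/k.$$

For large $k$ the two inequalities contradict each other. ∎

After truncation the matrix has norm at most $K(K+1)$. This controls the spectral tails and shows that $\mu_A$ is exponentially tight in the weak topology.

Cover a large compact interval by finitely many windows from Proposition 7. For any $M,\zeta>0$, we obtain a finite set $\Lambda$ for which the event $\mu_A\notin\mathcal C$ is $M$-negligible, where

$$\mathcal C=\{\nu:\ \nu(\Delta)\le\zeta\text{ for every component }\Delta\text{ of }\mathbb R\setminus\Lambda\}.\tag{23}$$

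The set $\mathcal C$ is weakly closed. Let $g_\Delta$ be continuous with values in $[0,1]$, equal to one to the left of $\Delta$ and zero to its right. For $\nu\in\mathcal C$, the distribution function is within $\zeta$ of $\int g_\Delta\,d\nu$ on $\Delta$ and at its left endpoint. Hence

$$d_K(\nu,\nu')\le2\zeta+\max_\Delta\Big|\int g_\Delta\,d(\nu-\nu')\Big|\qquad(\nu,\nu'\in\mathcal C).\tag{24}$$

## 7 Index numbers, conditioned spectra and diluted Wishart matrices

We now assemble the bounds, using standard facts on large deviations from [19].

*Proof of Theorem 1.* Proposition 5 shows that the lower limit in (9) is at least $\mathcal B(f,\mathcal P)$ for every solution. Proposition 4 with linear $g$ gives a solution for which $\mathcal B$ is at least the upper limit. This proves (a).

For (b), first define $\Phi$ by (10) with weak neighbourhoods. It is lower semicontinuous, and Proposition 5 gives the lower bound for weakly open sets.

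Suppose $0<M<\Phi(\mu)$. Choose a neighbourhood $\{\nu:|u(\nu)-u(\mu)|<\eta\}$ in which every solution has $S>M$. Take

$$g(u)=-M|u-u(\mu)|^2/\eta^2.$$

Since $S\ge0$, every solution has $g-S\le-M$. Proposition 4 and Markov's inequality give

$$\limsup_N\frac1N\log\operatorname{Prob}\big(|u(\mu_A)-u(\mu)|<\eta'\big)\le-M+M(\eta'/\eta)^2.$$

Let $\eta'\downarrow0$. With exponential tightness, this proves the large-deviation principle in the weak topology, with compact level sets.

The complement of $\mathcal C$ is weakly open and $M$-negligible, so $\{\Phi<M\}\subset\mathcal C$ for every $\zeta$. By (24), weak convergence and $d_K$-convergence agree on each level set. The level sets are therefore $d_K$-compact. Since $\Phi(\mu_{\mathcal P})\le S(f,\mathcal P)$, the weak and $d_K$ versions of (10) also agree.

If $\Phi(\mu)<M$, then (24) shows that the $d_K$-ball of radius $3\zeta$ about $\mu$ contains the intersection of $\mathcal C$ with a weak neighbourhood of $\mu$. This gives the lower bound in $d_K$.

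For any set $E$, the weak closure of $E\cap\mathcal C$ lies within $d_K$-distance $2\zeta$ of $E$. Apply the weak upper bound to this closure, and let $\zeta\downarrow0$ and $M\to\infty$. Compactness of the level sets gives the upper bound in $d_K$. ∎

*Proof of Theorem 2.* The map $\mu\mapsto\mu(I)$ is $d_K$-continuous. The contraction principle gives the large-deviation principle in (b), and Varadhan's lemma gives

$$\psi_I(s)=\sup_\mu[s\mu(I)-\Phi(\mu)].$$

Include the finite endpoints of $I$ in $\Lambda$. Then $f_\epsilon\to\mathbf 1_I$ uniformly outside the at most four components of $\mathbb R\setminus\Lambda$ adjacent to them. By (23), $\int f_\epsilon\,d\mu\to\mu(I)$ uniformly on each level set of $\Phi$. Consequently

$$\sup_\mu\Big[s\int f_\epsilon\,d\mu-\Phi(\mu)\Big]\longrightarrow\psi_I(s).$$

By (9), the left side is $\max_{\mathcal P}\mathcal B(sf_\epsilon,\mathcal P)$. This proves (a).

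Repeat the weak-topology argument above with the single statistic $u=\int f_\epsilon\,d\mu$. Proposition 4 now produces only tilts $sf_\epsilon$. The rate function of $u(\mu_A)$ is thus the lower semicontinuous envelope of their costs. By uniqueness of rate functions, the inner infimum in (12) equals

$$\inf\Big\{\Phi(\mu):\Big|\int f_\epsilon\,d\mu-k\Big|<\delta\Big\}.$$

As $\epsilon\downarrow0$, its limit points lie between $\inf_{|k'-k|\le2\delta}\Phi_I(k')$ and $\Phi_I(k)$. Lower semicontinuity proves (12).

For (c), fix $\eta>0$. By compactness, for small $\delta$ the infimum of $\Phi$ over

$$\{\mu:\ |\mu(I)-k|\le\delta,\ d_K(\mu,\mathfrak M_k)\ge\eta\}$$

exceeds $\Phi_I(k)$. The conditioning event has probability at least $e^{-N\Phi_I(k)-o(N)}$, which proves the first assertion.

Along the sequences in the second assertion, $\Phi(\mu_{\mathcal P})\le S$ is bounded. The measures $\mu_{\mathcal P}$ are therefore relatively $d_K$-compact. Every limit point has $\mu(I)=k$ and $\Phi(\mu)\le\Phi_I(k)$, so it belongs to $\mathfrak M_k$. ∎

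> **Example 7.1: diluted Wishart matrices.** Let $W=d^{-1}XX^{\mathrm T}$, where $X$ is $N\times P$ and $\alpha=N/P$ is rational. Each entry of $X$ is present with probability $d/N$ and has an independent weight $\xi$. The linearization
> $$\mathcal L=\frac1{\sqrt d}\begin{pmatrix}0&X\\X^{\mathrm T}&0\end{pmatrix}$$
> is a two-group instance of (1), of size $N+P$. It has $c_{12}=d(1+1/\alpha)$, $c_{11}=c_{22}=0$, $J=\xi/\sqrt d$ and $D=0$. For $\lambda\ge0$,
> $$\mathcal N_W([0,\lambda])=N-\mathcal N_{\mathcal L}((\sqrt\lambda,\infty)).$$
> Theorems 1 and 2 therefore transfer to $W$. In particular, its index has generating function $s+(1+1/\alpha)\,\psi_{(\sqrt\lambda,\infty)}(-s)$, with $\psi$ given by (11) for $\mathcal L$.

## 8 Zero modes and the failure of the Legendre transform

Zero modes are produced by sets of vertices with too few neighbours. At large mean degree there are two competing ways of creating such a set. They parallel the two extremal graphs in the Erdős–Gallai matching problem [20]. First-order transitions for degree counts were found earlier in [21].

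*Proof of Theorem 3.* Call disjoint vertex sets $(U,X)$ *admissible* if all neighbours of $U$ lie in $X$. The matrix maps vectors supported on $U$ to vectors supported on $X$, so $\mathcal N_A(\{0\})\ge|U|-|X|$.

Conversely, for all $M,\zeta>0$, the event

$$\mathcal N_A(\{0\})>\max_{(U,X)\text{ admissible}}(|U|-|X|)+\zeta N$$

is $M$-negligible. Otherwise, extract realizations in this event as in Proposition 7, with at most $\zeta N/8$ bad vertices. Their truncations converge locally to a tree, and $\limsup\mu_{A_n}(\{0\})\le\mu(\{0\})$. Apply Lemma 8 with $r=1$ and error $\zeta/8$. Let $U$ consist of the one-vertex components, and let $X$ consist of $X_n$ and the bad vertices. This pair is admissible, and $|U|-|X|\ge\mathcal N_A(\{0\})-3\zeta N/8-o(N)$, a contradiction.

A given pair with sizes $aN$ and $bN$ is admissible with probability

$$\exp[-cN(a-a^2/2-ab)+O(1)].$$

We minimize $a-a^2/2-ab$ subject to $b\ge0$, $a-b\ge k$ and $a+b\le1$.

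- For $a\le(1+k)/2$, the best choice is $b=a-k$. The resulting function $(1+k)a-3a^2/2$ is concave, with endpoint values $k-k^2/2$ and $(1+k)^2/8$.
- For larger $a$, the best choice is $b=1-a$, which gives the increasing function $a^2/2$.

The minimum is $\omega(k)$. One optimal pair gives the upper bound in (13). A union bound over at most $3^N$ pairs, followed by $\zeta\downarrow0$, gives the lower bound.

Now $\omega(1/5)=9/50$. For $c\ge14$ and every $k\ge1/5$,

$$\Phi_{\{0\}}(k)\ge 9c/50-\log3>c/10.$$

The rate function therefore vanishes at some point of $[0,1/5)$. Also $\Phi_{\{0\}}(1)\le c/2$. Its convex envelope, which is the Legendre transform of $\psi_{\{0\}}$, is thus at most $c/10$ at $k=1/5$. This is strictly below $\Phi_{\{0\}}(1/5)$.

If $\psi_{\{0\}}$ were differentiable everywhere, the Gärtner–Ellis theorem would identify the rate function with this transform. Hence it is not. ∎

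For fixed $k$ and large $c$, the Legendre transform is at most $ck/2$, while the true upper-tail rate is $c\,\omega(k)+O(1)$. When $k$ is small, the true rate is almost twice this bound. The tilted cavity equation remains exact in this regime, provided its subdominant solutions are retained as in (12).

## A Spectral atoms of weighted trees

Local limits of finite graphs satisfy the mass-transport principle [22]: for any nonnegative, isomorphism-invariant transport, the expected mass sent by the root equals the expected mass it receives. Identity (26) below is due to Salez for adjacency operators [16]. We prove it with weights and diagonal terms, and then transfer it to finite graphs.

**Lemma 8.** *Let $A_n$ be weighted graphs on $N_n$ vertices, with degrees at most $K$, $|D|\le K$ and $1/K\le|J|\le K$. Suppose they converge locally to a random tree with averaged root spectral measure $\mu$. For every $\lambda$ and $\zeta>0$, there are an integer $r$ and vertex sets $X_n$ such that, for every $\eta>0$,*

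$$\liminf_n\frac{m_n(\eta)-|X_n|}{N_n}\ge\mu(\{\lambda\})-\zeta.$$

*Here $m_n(\eta)$ counts the components left after deleting $X_n$ that are trees with at most $r$ vertices and have an eigenvalue in $(\lambda-\eta,\lambda+\eta)$. If $\lambda=0$ and $D=0$, one may take $r=1$.*

*Proof.* Consider a bounded real symmetric operator on a forest, with nonzero entries on its edges. Let $\phi,\chi\in\ell^2$ be real eigenvectors with the same eigenvalue. The commutator of the operator with the indicator of one side of an edge $uv$ has zero matrix element between $\phi$ and $\chi$. This gives

$$\phi(u)\chi(v)=\phi(v)\chi(u).\tag{25}$$

Let $A$ be the operator on the limiting tree and $\Pi$ its spectral projection at $\lambda$. Let $U$ be the set of vertices at which some $\lambda$-eigenvector is nonzero, and let $X$ be its outer vertex boundary.

By (25), the restrictions of all $\lambda$-eigenvectors to a component $C$ of $U$ are multiples of one nowhere-vanishing unit vector $\phi_C$. It is a $\lambda$-eigenvector of $A$ restricted to $C$.

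Let each vertex of $C$ send mass $\phi_C(v)^2$ to each $v\in C$. Each vertex sends total mass one, and $v$ receives $|C|\phi_C(v)^2$. Thus all components are almost surely finite. Let $\Pi_U$ be the projection on the closed span of the $\phi_C$. Dividing the transport by $|C|$ gives

$$\mathbb E(\Pi_U)_{oo}=\mathbb E\big[\mathbf 1_{o\in U}/|C_o|\big].$$

Put $\Xi=\mathbf 1_XA\Pi_U$. The $\lambda$-eigenspace is the kernel of $\Xi$ within the range of $\Pi_U$. We claim that $\Xi$ has dense range in $\ell^2(X)$.

Contract each $C$ to a vertex, and keep only the edges joining these vertices to $X$. The result is a forest that carries the bounded operator $\Xi+\Xi^*$. Suppose $\chi\in\ell^2(X)$ and $\Xi^*\chi=0$. For $x\in X$, choose an adjacent component $C$ and a $\lambda$-eigenvector $\phi$ that is nonzero on $C$. Both $\phi$ and $\chi$ are null vectors of $\Xi+\Xi^*$. Equation (25) on the edge $xC$ gives $\chi(x)=0$, which proves the claim.

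The partial isometry $V$ in the polar decomposition of $\Xi$ therefore satisfies $V^*V=\Pi_U-\Pi$ and $VV^*=\mathbf 1_X$. Mass transport applied to $V_{uv}^2$ yields

$$\mu(\{\lambda\})=\mathbb E\big[\mathbf 1_{o\in U}/|C_o|\big]-\operatorname{Prob}(o\in X).\tag{26}$$

Choose $r>2/\zeta$, so that components larger than $r$ contribute less than $\zeta/2$. If $\lambda=0$ and $D=0$, the restriction of a null vector to either side of the bipartition is again a null vector. By (25), no two vertices of $U$ are then adjacent, and $r=1$ suffices.

Approximate the event $\{o\in X\}$ in probability by an event that depends on a finite ball and whose boundary has probability zero. Applied at every vertex, this rule defines a set $X'$ in the tree and sets $X_n$ in the finite graphs. By mass transport and the degree bound, we can make $X'$ agree with $X$ on the ball of radius $r$ about $o$ with probability at least $1-\zeta/4$.

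For the set selected by this rule, let $Y(o)=-1$ if $o$ is selected. Let $Y(o)=1/|C|$ if $o$ lies in a component $C$ of the kind counted by $m_n(\eta)$, and let $Y(o)=0$ otherwise. On $A_n$, the average of $Y$ is $(m_n(\eta)-|X_n|)/N_n$. On the tree, (26) gives $\mathbb EY\ge\mu(\{\lambda\})-\zeta$.

The function $Y$ is bounded and local. It is almost surely lower semicontinuous, since the eigenvalue condition is open. Local convergence completes the proof. ∎
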